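\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\age}{\mathrm{age}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\title{Antichains of ages and clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{age} of a graph is the set of its finite induced subgraphs, up to isomorphism. We prove that every hereditary class of finite graphs of unbounded clique-width includes infinitely many pairwise incomparable ages. In particular, every better-quasi-ordered hereditary class of graphs has bounded clique-width, and hence an at most exponential profile. Daligault, Rao and Thomass\'e (2010) had asked whether well-quasi-ordering suffices for bounded clique-width, and Lozin, Razgon and Zamaraev showed that it does not. The proof identifies configurations which must occur in every well-quasi-ordered class of unbounded clique-width. It also extends the recent theorem of Duron, M\"ahlmann and Toru\'nczyk on $2$-well-quasi-ordered classes.
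\end{abstract}

\section{Introduction and basic notions}

Graphs are simple and undirected. We write $E(x,y)\in\F$ for the adjacency of the vertices $x$ and $y$, and $[n]$ for $\{1,\dots,n\}$. For a statement $S$, the symbol $[S]$ is $1$ if $S$ is true and $0$ otherwise. Two vertices are \emph{twins} if they have the same neighbours among the remaining vertices.

Finite graphs, taken up to isomorphism, are ordered by embeddability as induced subgraphs. A \emph{hereditary class} is an initial segment of this poset, and an \emph{ideal} is a non-empty up-directed hereditary class. The \emph{age} of a graph $G$, denoted by $\age(G)$, is the ideal of finite graphs which embed into $G$. The ideals included in a hereditary class $\mathcal C$, ordered by inclusion, form a poset $\mathscr J(\mathcal C)$. The \emph{profile} of $\mathcal C$ counts its members with $n$ vertices.

A poset is \emph{well-quasi-ordered} (wqo) if it has no infinite antichain and no infinite descending chain. In that case every infinite sequence has an infinite non-decreasing subsequence, and there is no infinite descending chain of initial segments. About the stronger notion of \emph{better-quasi-ordering} (bqo) \cite{NW} we only need that the initial segments of a bqo poset are wqo by inclusion.

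Delhomm\'e, Pouzet, S\'agi and Sauer \cite{DPSS} study which ideals of finite relational structures are ages. They ask how much of the answer is determined by the space $\mathscr J(\mathcal A)$, or by the order type of the ideal $\mathcal A$. For graphs, every ideal is an age by Fra\"\i ss\'e's theorem \cite{Fr}, and the question which remains is what the order says about the graphs themselves. The basic structural distinction is whether the clique-width is bounded, that is, whether all members decompose along trees by cuts of bounded complexity.

\begin{problem}\label{pb:main}
Which properties of the poset $\mathcal C$ force a hereditary class $\mathcal C$ of graphs to have bounded clique-width?
\end{problem}

Daligault, Rao and Thomass\'e \cite{DRT} asked whether being wqo is such a property. Lozin, Razgon and Zamaraev \cite{LRZ} constructed a counterexample. The positive results since then use labels. A class is \emph{$2$-wqo} if it remains wqo when the vertices carry arbitrary labels from a two-element set and embeddings must preserve the labels. Duron, M\"ahlmann and Toru\'nczyk \cite{DMT} recently proved that hereditary $2$-wqo classes have bounded clique-width. Together with the work of Dumas and Lopez \cite{DL}, this settles for graphs a conjecture of Pouzet \cite{Po}. Being $2$-wqo, however, is not defined in terms of the poset $\mathcal C$, and it already fails for the age of an infinite path.

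We show that no labels are needed. It is enough to forbid infinite antichains one level higher, in $\mathscr J(\mathcal C)$.

\begin{theorem}\label{thm:one}
Let $\mathcal C$ be a hereditary class of finite graphs. If $\mathscr J(\mathcal C)$ has no infinite antichain, then $\mathcal C$ has bounded clique-width.

More precisely, if $\mathcal C$ has unbounded clique-width, then it includes infinitely many pairwise incomparable ages of at most countable graphs, each having finitely many classes of twins.
\end{theorem}

By \cite{LRZ}, one cannot replace $\mathscr J(\mathcal C)$ by $\mathcal C$ in the first statement. Classes of bounded clique-width have an at most exponential profile \cite{ALR}, so we obtain the following.

\begin{corollary}\label{cor:bqo}
Let $\mathcal C$ be a hereditary class of finite graphs. Suppose that $\mathcal C$ is bqo, or that the countable graphs whose age is included in $\mathcal C$ are wqo by embeddability. Then $\mathcal C$ has bounded clique-width, and its profile is bounded by an exponential.
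\end{corollary}

For bqo classes of graphs, this answers the question of Pouzet and Sobrani on the growth of wqo classes (see \cite[Problem 5]{PZ}).

Theorem \ref{thm:one} comes from a structural result about all wqo classes. It is stated in terms of the patterns of Brignall and Cocks \cite{BC}, in the form used in \cite{DMT}. A \emph{scheme} $\pi$ of \emph{length} $r$ consists of the following data:
\begin{enumerate}
\item for $j,j'\in[r]$ with $|j-j'|\neq1$, a value $e(j,j')=e(j',j)\in\F$;
\item for $1\le j<r$, a relation $\sim_j$ among $=,\neq,\le,\ge,<,>$, called the $j$-th \emph{link}.
\end{enumerate}
For $I\subseteq\Q$, the \emph{pattern} $\pi(I)$ is the following graph on $I\times[r]$. Distinct vertices $(i,j)$ and $(i',j')$ with $|j-j'|\ne1$ have adjacency $e(j,j')$. The vertices $(i,j)$ and $(i',j+1)$ are adjacent if and only if $i\sim_j i'$. The sets $I\times\{j\}$ are the \emph{layers}, and we write $\pi(m)$ for $\pi([m])$.

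A link is \emph{ordered} if it is neither $=$ nor $\neq$. A scheme with no ordered link is \emph{matched}. In that case $e$ extends uniquely to a symmetric $r\times r$ matrix, the \emph{matrix of $\pi$}, such that distinct vertices satisfy
\begin{equation}\label{eq:matched}
E\big((i,j),(i',j')\big)=e(j,j')+\big[\,i=i'\text{ and }|j-j'|=1\,\big].
\end{equation}

A scheme is \emph{admissible} in $\mathcal C$ if $\age(\pi(\Q))\subseteq\mathcal C$. The restriction of an admissible scheme to an interval of layers is admissible. A hereditary class is \emph{pattern-free} if the lengths of its admissible schemes are bounded. As there are finitely many schemes of each length, this agrees with the definition in \cite{DMT}.

\begin{theorem}\label{thm:two}
Let $\mathcal C$ be a wqo hereditary class of graphs of unbounded clique-width. Then at least one of the following holds.
\begin{enumerate}[(i)]
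\item There are schemes admissible in $\mathcal C$ with arbitrarily many ordered links.
\item There are matched schemes admissible in $\mathcal C$ whose matrices have arbitrarily many distinct rows.
\end{enumerate}
In particular, every pattern-free wqo hereditary class has bounded clique-width.
\end{theorem}

Hereditary $2$-wqo classes are pattern-free \cite{DMT}, while pattern-free classes need not be $2$-wqo \cite{Br}. So Theorem \ref{thm:two} contains the main theorem of \cite{DMT}. It also answers positively, for wqo classes, the question raised there of whether pattern-free classes have bounded clique-width.

We use two ingredients of \cite{DMT}: their Separator Lemma, quoted below, and their argument on embeddings between patterns, which we repeat in Lemma \ref{lem:walk}. Their proof uses labels to exclude long path-like configurations. Such configurations do occur in wqo classes. The main new step, Proposition \ref{prop:minimal}, shows that those with boundedly many colours cannot occur in a \emph{minimal} wqo class of unbounded clique-width.

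\section{Cuts, words and coloured paths}

\subsection{Cut-rank and tangles}

Let $G$ be a finite graph with vertex set $V$. For $A,B\subseteq V$, let $\rk(A,B)$ be the rank over $\F$ of the submatrix of the adjacency matrix with rows $A$ and columns $B$. The \emph{cut-rank} of $Z\subseteq V$ is $\rho_G(Z):=\rk(Z,V\setminus Z)$.

A set $W\subseteq V$ is \emph{well-linked} if $\rho_G(Z)\ge\min(|W\cap Z|,|W\setminus Z|)$ for all $Z\subseteq V$. For $q\ge2$, a \emph{tangle of order $q$} is a family of sets of cut-rank less than $q$, called \emph{small}, such that:
\begin{enumerate}[(T1)]
\item if $\rho_G(Z)<q$, then $Z$ or $V\setminus Z$ is small;
\item no three small sets cover $V$;
\item the complement of a single vertex is not small.
\end{enumerate}
The empty set and the singletons are small. By (T1) and (T2), if $Z$ is small and $\rho_G(Z\cup\{u\})<q$, then $Z\cup\{u\}$ is small.

We use the following known results. Clique-width and rank-width enter the proofs only through them.
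\begin{enumerate}[(A)]
\item A class has bounded clique-width if and only if it has bounded rank-width. A graph of rank-width greater than $k$ has a well-linked set of size $k$ \cite{OS}.
\item A graph has a tangle of order $q\ge 2$ if and only if its rank-width is at least $q$ \cite{RS,GGRW}.
\item Matrix rank is submodular (see \cite{OS}):
\[\rk(A\cap A',B\cup B')+\rk(A\cup A',B\cap B')\le\rk(A,B)+\rk(A',B').\]
\item (Separator Lemma \cite{DMT}.) For every pattern-free class there are an integer $k$ and a function $f$ with the following property. If $G$ is in the class and $W\subseteq V$ has at least $f(m)$ elements, then $V$ has a partition $P_1,\dots,P_m$ such that $W$ meets every part and, for every $\alpha\in[m]$,
\[\rk(P_1\cup\dots\cup P_{\alpha-1},\ P_{\alpha+1}\cup\dots\cup P_m)\le k.\]
\end{enumerate}

\begin{lemma}\label{lem:delete}
Let $G$ have a tangle of order $q$, let $Y$ be small and let $v\in Y$. Suppose that whenever three sets $Z_1,Z_2,Z_3$ have union $V\setminus\{v\}$, there are sets $Z'_1,Z'_2,Z'_3$ with union $V$ such that
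\[Z_i'\setminus Y=Z_i\setminus Y\quad\text{and}\quad\rho_G(Z_i')\le\rho_{G-v}(Z_i)\qquad(i=1,2,3).\]
Then $G-v$ has a tangle of order $q$.
\end{lemma}

\begin{proof}
Let $Z\subseteq V\setminus\{v\}$ satisfy $\rho_{G-v}(Z)<q$. A \emph{lift} of $Z$ is a set $Z'\subseteq V$ with $\rho_G(Z')<q$ and $Z'\setminus Y=Z\setminus Y$. The hypothesis, applied to $Z$ and two copies of $V\setminus\{v\}$, gives a lift. If one lift $Z'$ were small and another lift $Z''$ were not, the small sets $Z'$, $V\setminus Z''$ and $Y$ would cover $V$. So we may declare $Z$ small when its lifts are small.

Complements of lifts are lifts of complements, which gives (T1). The hypothesis gives (T2). The set $V\setminus\{u\}$ is a lift of $V\setminus\{u,v\}$, which gives (T3).
\end{proof}

\subsection{Large families of words}

Let $\mathcal W_1,\mathcal W_2$ be two sets of $0$--$1$ words, all of the same length. A position is \emph{marked} by $\mathcal W_1,\mathcal W_2$ if two words of $\mathcal W_1$, or two words of $\mathcal W_2$, differ there.

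\begin{lemma}\label{lem:words}
Let $h,n\ge1$, and let $\mathcal W$ be a set of more than $2^{2h+2n+1}$ words of the same length over $\{0,1\}$. There are $\mathcal W_1,\mathcal W_2\subseteq\mathcal W$, each of size $2^h$, and an interval of positions with the following properties. It begins and ends with a marked position, and it contains exactly $2h$ marked positions. At least $n$ positions lie between the $h$-th and the $(h+1)$-th of them.
\end{lemma}

\begin{proof}
Let $a(x)$ be the number of prefixes of length $x$ of words of $\mathcal W$, so that $a(x+1)\le2a(x)$. Take the least $x$ with $a(x)\ge2^{h+n}$. Then $a(x)<2^{h+n+1}$. Hence the words have length greater than $x+n$, and $a(x+n)<2^{h+2n+1}$. Put $J:=\{x+1,\dots,x+n\}$.

Among $2^{h+n}$ words with distinct prefixes of length $x$, some $2^h$ agree on $J$. These form $\mathcal W_1$. Since $|\mathcal W|>2^ha(x+n)$, some $2^h$ words have the same prefix of length $x+n$. These form $\mathcal W_2$.

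No position of $J$ is marked. At least $h$ positions are needed to tell $2^h$ words apart, so there are at least $h$ marked positions on each side of $J$. Take the least interval containing the $h$ nearest ones on each side.
\end{proof}

\subsection{Coloured paths}

Let $\Sigma$ be a finite set of \emph{colours}, and let $\eps:\Sigma^2\to\F$ be a matrix, not necessarily symmetric. An \emph{$\eps$-path} in a graph is a sequence of distinct vertices $v_1,\dots,v_L$, together with colours $c_1,\dots,c_L$, such that
\[E(v_i,v_j)=\eps(c_i,c_j)+[\,j=i+1\,]\qquad\text{whenever }i<j.\]
We also regard it as the induced subgraph on these vertices. Without the last term this would be a letter graph in the sense of Petkov\v sek \cite{Pe}. Related path-like obstructions are used in \cite{DL}.

A hereditary class \emph{has long coloured paths} if, for some fixed $\eps$, it contains arbitrarily long $\eps$-paths. Such an $\eps$ is \emph{optimal} for the class if $|\Sigma|$ is as small as possible.

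\begin{lemma}\label{lem:split}
If a set $Z$ has cut-rank at most $h$ in an $\eps$-path, then it splits at most $\gamma(h):=6|\Sigma|^2(h+1)$ pairs of consecutive vertices.
\end{lemma}

\begin{proof}
Otherwise, after complementing $Z$ if necessary, there are indices $x_1<\dots<x_{h+2}$, congruent modulo $3$, and colours $c,c'$ such that every $v_{x_s}$ is in $Z$ and has colour $c$, while every $v_{x_s+1}$ is outside $Z$ and has colour $c'$. The entry $E(v_{x_s},v_{x_t+1})$ equals $\eps(c,c')$ if $s<t$, and $\eps(c,c')+1$ if $s=t$. Adding $\eps(c,c')$ to all entries gives a triangular matrix with unit diagonal, and changes the rank by at most one. So the cut-rank is at least $h+1$.
\end{proof}

\begin{lemma}\label{lem:connected}
Let $\eps$ be optimal for $\mathcal A$, and let $d$ be the rank of $\eps$. There is an integer $\ell$ such that, in every $\eps$-path belonging to $\mathcal A$, every set of cut-rank at most $d$ has at most $\ell$ elements or misses at most $\ell$ elements.
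\end{lemma}

\begin{proof}
By optimality there is $g$ such that every $\eps$-path of $\mathcal A$ with $g$ vertices uses all colours. Let $Z$ have cut-rank at most $d$ in an $\eps$-path of $\mathcal A$.

Suppose that $Z$ includes an interval $I$ and its complement includes an interval $I'$, each with $g+1$ vertices. By symmetry, assume that $I$ precedes $I'$. There is a pair $v_x\in Z$, $v_{x+1}\notin Z$ with $v_x$ at or after the last vertex of $I$ and $v_{x+1}$ at or before the first vertex of $I'$. Take as rows $v_x$ and one vertex of each colour among the first $g$ vertices of $I$. Take as columns $v_{x+1}$ and one vertex of each colour among the last $g$ vertices of $I'$. All entries are given by $\eps$, except the one at $(v_x,v_{x+1})$. Adding to the row of $v_x$ the other row of the same colour leaves a single $1$, in the column of $v_{x+1}$. So the rank is $d+1$, a contradiction.

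Hence, on one side of the cut, all maximal intervals have at most $g$ vertices. By Lemma \ref{lem:split} we may take $\ell:=g(\gamma(d)+1)$.
\end{proof}

\subsection{Limits of coloured paths}

In this subsection $\mathcal A$ is a wqo hereditary class, $\eps$ is optimal for $\mathcal A$, and $\ell$ is given by Lemma \ref{lem:connected}.

\begin{lemma}\label{lem:limit}
Fix $s\geq0$. For each $n$, let $X_n\in\mathcal A$ consist of an $\eps$-path $Q_n$ and of vertices $z_{n,1},\dots,z_{n,s}\notin Q_n$, not necessarily distinct. Suppose that $|Q_n|\to\infty$.

After passing to a subsequence, we can regard the $X_n$ as an increasing sequence of induced subgraphs whose union has vertex set $F\cup\Omega$, with $F\cap\Omega=\emptyset$. Moreover, we can give $\Omega$ a colouring $c$ and a linear order, and declare some pairs of consecutive elements \emph{joined}, so that the following hold.
\begin{enumerate}[(a)]
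\item For each $i$, either $z_{n,i}$ does not depend on $n$, or $z_{n,i}\in\Omega$ for all $n$. The set $F$ consists of the vertices of the first kind.
\item If $n<n'$, then $X_n\setminus F\subseteq Q_{n'}$. On $X_n\setminus F$, the colours, the order and the joined pairs of $\Omega$ are the colours, the order and the consecutive pairs of the path $Q_{n'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mathcal A$ is wqo, we may assume that $X_1\subseteq X_2\subseteq\cdots$. Pass to a subsequence on which each sequence $(z_{n,i})_n$ is constant or injective. Let $F$ be the set of values of the constant ones. Thinning again, we may assume that the injective ones avoid $F$ and satisfy $z_{n',i}\notin X_n$ for $n<n'$. This gives (a) and the inclusion in (b).

For a given $n$, the later paths $Q_{n'}$ induce only finitely many different structures on $X_n\setminus F$. A diagonal argument makes this structure independent of $n'$. The structures so obtained are coherent, and their union is the required structure on $\Omega$.
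\end{proof}

The structure of $\Omega$ need not agree on $Q_n$ with the original order and colours of $Q_n$. By (b), for $x<y$ in $\Omega$ we have
\begin{equation}\label{eq:omega}
E(x,y)=\eps(c(x),c(y))+[\,x\text{ and }y\text{ are joined}\,].
\end{equation}
A \emph{string} is a finite increasing sequence in $\Omega$ in which each term is joined to the next. It is an interval of $\Omega$ and, with the colouring $c$, an $\eps$-path. A vertex outside a string can be joined only to one of its two ends. The \emph{runs} of a finite set $Y\subseteq\Omega$ are the maximal strings included in $Y$.

From now on we drop the finitely many $n$ with $|Q_n|\le3\ell$.

\begin{lemma}\label{lem:run}
Each $Q_n$ has a run $R_n$, its \emph{main run}, with $|Q_n\setminus R_n|\le2\ell$. Every string in $X_n$ with more than $\ell$ vertices is included in $R_{n'}$ for all $n'>n$. In particular $R_n\subseteq R_{n'}$.
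\end{lemma}

\begin{proof}
List the runs of $Q_n$ in the order of $\Omega$. By \eqref{eq:omega}, the union of an initial part of this list has cut-rank at most $d$ in $Q_n$. Let $R_n$ be the first run at which the union has more than $\ell$ vertices. At most $\ell$ vertices of $Q_n$ precede $R_n$, and by Lemma \ref{lem:connected} at most $\ell$ follow it. So $|R_n|>\ell$, and every other run has at most $\ell$ vertices. A string in $X_n$ is included in $Q_{n'}$, hence in one of its runs, and the second assertion follows.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}

We deduce Theorem \ref{thm:one} from Theorem \ref{thm:two}, whose proof is in the next section. A vertex is \emph{mixed} on a set not containing it if it has both a neighbour and a non-neighbour there. The \emph{end layers} of a pattern are its first and last layers.

The case of even $r$ in the next lemma is the argument by which \cite{DMT} shows that $2$-wqo classes are pattern-free.

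\begin{lemma}\label{lem:walk}
Let $\pi$ and $\pi'$ be schemes of lengths $r$ and $t$, where $2\le r<t$. Suppose that $r$ is even, or that both schemes are matched. Then no embedding of $\pi(2^{r+2})$ into $\pi'(\Q)$ sends the end layers into the union of the end layers.
\end{lemma}

\begin{proof}
Let $\varphi$ be such an embedding. There is a set $I_1$ of at least $2^{r+1}$ indices such that $\varphi(I_1\times\{1\})$ lies in a single layer $w(1)\in\{1,t\}$.

Suppose that $\varphi(I_j\times\{j\})$ lies in the layer $w(j)$, where $j<r$. For all $i\in I_j$ except at most one, $(i,j+1)$ is mixed on $I_j\times\{j\}$, so its image is in one of the layers $w(j)\pm1$. Hence there are $I_{j+1}\subseteq I_j$ with $|I_{j+1}|\ge(|I_j|-1)/2$ and $w(j+1)=w(j)\pm1$ such that $\varphi(I_{j+1}\times\{j+1\})$ lies in the layer $w(j+1)$. At the end, $|I_r|\ge4$.

Now $w(r)\in\{1,t\}$ and $|w(r)-w(1)|\le r-1<t-1$, so $w(r)=w(1)$. If $r$ is even, this is impossible by parity. Suppose that both schemes are matched. As $w$ is not monotone, $w(j-1)=w(j+1)$ for some $j$. For $i\in I_r$, the vertex $\varphi(i,j)$ is then mixed on two disjoint subsets of one layer, namely $\varphi(I_r\times\{j-1\})$ and $\varphi(I_r\times\{j+1\})$. This contradicts \eqref{eq:matched}.
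\end{proof}

Let $H$ be a finite graph and let $B\subseteq V(H)$. An \emph{inflation} $H^*$ of $(H,B)$ is obtained by replacing each vertex of $B$ with a countably infinite clique or independent set of twins, called a \emph{cell}. An inflation has finitely many classes of twins.

\begin{lemma}\label{lem:inflate}
Let $H^*$ and $K^*$ be inflations of $(H,B)$ and $(K,C)$, with $\age(H^*)\subseteq\age(K^*)$. Then some embedding of $H$ into $K^*$ sends $B$ into the union of the cells. If $H$ has no pair of twins, some embedding of $H$ into $K$ sends $B$ into $C$.
\end{lemma}

\begin{proof}
Keep $|V(K)|+1$ vertices in each cell of $H^*$, and embed the resulting finite graph into $K^*$. In each of these truncated cells, choose a vertex whose image lies in a cell. This gives the first embedding. Two vertices of $H$ sent into the same cell are twins, which gives the second.
\end{proof}

Let $\mathcal C$ have unbounded clique-width. Suppose, for a contradiction, that among the ages included in $\mathcal C$ of at most countable graphs with finitely many classes of twins there is no infinite antichain. Considering finite graphs, we see that $\mathcal C$ is wqo. So $\mathscr J(\mathcal C)$ has no infinite descending chain, and the ages just mentioned are wqo. By Theorem \ref{thm:two} there are two cases.

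\medskip
\noindent\textbf{Case 1.} \emph{Admissible schemes have arbitrarily many ordered links.}

We can find ordered links at positions $a<b$ with $b-a$ even and arbitrarily large. Restricting to the layers $a,\dots,b+1$, we obtain admissible schemes $\pi_n$ of even lengths $4\le r_1<r_2<\cdots$ whose first and last links are ordered. Let $H_n:=\pi_n(2^{r_n+2})$, and let $B_n$ be the union of its end layers.

The index of a vertex in an end layer can be moved slightly, in one of the two directions, without changing its neighbours in the adjacent layer of $H_n$. Therefore $\pi_n(\Q)$ contains an inflation $H_n^*$ of $(H_n,B_n)$ whose cells lie in the end layers. For some $n<n'$ we have $\age(H_n^*)\subseteq\age(H^*_{n'})$. Lemma \ref{lem:inflate} then contradicts Lemma \ref{lem:walk}.

\medskip
\noindent\textbf{Case 2.} \emph{Matched admissible schemes have arbitrarily many distinct rows.}

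Apply Lemma \ref{lem:words}, with $h=1$, to the rows of their matrices. We obtain a matched admissible scheme $\pi$ with matrix $e$, row indices $p_1,\dots,p_4$, and an interval $[a,b]$ of length $r\ge4$ as large as we wish, such that for $j\in[a,b]$,
\begin{equation}\label{eq:ends}
j\in\{a,b\}\iff e(p_1,j)\ne e(p_2,j)\ \text{ or }\ e(p_3,j)\ne e(p_4,j).
\end{equation}
Put $m:=2^{r+2}$ and $z_i:=(m+i,p_i)$ for $i\in[4]$. If several of the rows $p_i$ agree on $[a,b]$, we keep only one of the corresponding vertices and give it all their names. Let $B:=\{z_1,\dots,z_4\}$, and let $H$ be the subgraph of $\pi(\Q)$ induced on $([m]\times[a,b])\cup B$. Replacing the vertex $(m+i,p_i)$ of $B$ by all $(m+i+\eta,p_i)$ with $0\le\eta<1$ rational gives an inflation of $(H,B)$ inside $\pi(\Q)$.

\medskip
\noindent\textbf{Claim.} $H$ has no pair of twins.

\noindent\textbf{Proof of the Claim.} Two vertices in the same layer of $[m]\times[a,b]$ are distinguished by an adjacent layer. If they are in different layers then, since $r\ge4$, some third layer is adjacent to exactly one of the two, and exactly one of the two vertices is mixed on it. A vertex of $B$ is mixed on no layer, unlike the other vertices. Finally, distinct vertices of $B$ have distinct neighbourhoods in $[m]\times[a,b]$. \hfill$\square$

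\medskip
Take a sequence $(H_n,B_n)$ of such pairs, with strictly increasing lengths $r_n$ and with the same equalities among $z_1,\dots,z_4$. By Lemma \ref{lem:inflate}, after passing to a subsequence there are embeddings $H_n\to H_{n+1}$ which map $B_n$ onto $B_{n+1}$. There are finitely many ways to permute the $z_i$. So a suitable composition is an embedding $H_n\to H_{n'}$, with $n<n'$, which sends each $z_i$ to the vertex of the same name. It maps the pattern $H_n\setminus B_n$ into the pattern $H_{n'}\setminus B_{n'}$. By \eqref{eq:ends}, it sends the end layers into the union of the end layers. This contradicts Lemma \ref{lem:walk}, and Theorem \ref{thm:one} follows. \hfill$\square$

\section{Proof of Theorem \ref{thm:two}}

The theorem follows from two propositions. The first does not involve well-quasi-ordering.

\begin{proposition}\label{prop:paths}
A pattern-free hereditary class of unbounded rank-width has long coloured paths.
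\end{proposition}

\begin{proof}
Let $k$ be given by (D), and put $K:=2^k$. Fix $t>2K+2$. By (A) and (D), for $m$ as large as we wish there is a graph $G$ in the class with a well-linked set $W$ and a partition $P_1,\dots,P_m$ as in (D).

Let $L_\alpha:=\bigcup_{\beta<\alpha}P_\beta$ and $U_\alpha:=\bigcup_{\beta>\alpha}P_\beta$. The vertices of $L_\alpha$ have at most $K$ distinct neighbourhoods in $U_\alpha$, and conversely. Number these neighbourhoods by maps $p_\alpha:L_\alpha\to[K]$ and $q_\alpha:U_\alpha\to[K]$. For $\alpha<\beta$ there is a matrix $\eps_{\alpha\beta}:[K]^2\to\F$ such that
\[E(x,y)=\eps_{\alpha\beta}(p_\alpha(x),q_\beta(y))\qquad\text{for }x\in L_\alpha,\ y\in U_\beta.\]
By Ramsey's theorem, if $m$ is large there are $\alpha_1<\dots<\alpha_t$ for which all the matrices $\eps_{\alpha_i\alpha_j}$ are equal to one matrix $\eps_0$.

Cut the sequence of parts just before each of $P_{\alpha_2},\dots,P_{\alpha_t}$. This partitions $V(G)$ into blocks $D_1,\dots,D_t$, each meeting $W$. Give $x\in D_i$ the colour
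\[c(x):=\big(p_{\alpha_{i+1}}(x),\,q_{\alpha_{i-1}}(x)\big)\in[K]^2,\]
replacing an undefined coordinate by $1$. Put $\eps((p,q),(p',q')):=\eps_0(p,q')$. Then $E(x,y)=\eps(c(x),c(y))$ whenever $x\in D_i$, $y\in D_j$ and $j\ge i+3$.

For distinct vertices $x$ and $y$, draw an arc $x\to y$ if $E(x,y)\ne\eps(c(x),c(y))$. An arc advances by at most two blocks. Let $Z$ be the set of vertices reachable from the first $K+1$ blocks. No arc leaves $Z$, so $\rho_G(Z)\le K$. Since $W$ is well-linked and $|W\cap Z|>K$, the set $Z$ must meet one of the last $K+1$ blocks.

Take a shortest directed path $v_1\to\dots\to v_L$ from the first $K+1$ blocks to the last $K+1$ blocks. There is no arc $v_i\to v_j$ with $j>i+1$, so this is an $\eps$-path. Moreover $L\ge(t-2K-2)/2$. There are finitely many possible matrices $\eps$, so one of them occurs for infinitely many $t$.
\end{proof}

\begin{proposition}\label{prop:minimal}
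Let $\mathcal A$ be a wqo hereditary class of unbounded rank-width, all of whose proper hereditary subclasses have bounded rank-width. Then $\mathcal A$ does not have long coloured paths.
\end{proposition}

\begin{proof}
Suppose that it does. Let $\eps$ be optimal for $\mathcal A$, and let $\ell$ be as in Lemma \ref{lem:connected}. We first bound the ways in which an $\eps$-path can be attached to the rest of a graph. We then find a superfluous vertex in a graph which is minimal for its rank-width.

\medskip
\noindent\textbf{Claim 1.} There is an integer $N$ such that, for every $G\in\mathcal A$ and every $\eps$-path $Q$ in $G$, the vertices outside $Q$ have at most $N$ distinct neighbourhoods in $Q$.

\medskip
\noindent\textbf{Proof of Claim 1.} Suppose not. View these neighbourhoods as words indexed by $Q$, and apply Lemma \ref{lem:words} with $h:=2\ell+3$. For each $n$ we obtain a graph $X_n\in\mathcal A$ consisting of an $\eps$-path $Q_n$ and two lists of $2^h$ further vertices, written together as $z_{n,1},\dots,z_{n,s}$. Call $v\in Q_n$ \emph{marked} if it distinguishes two vertices of the same list. The path $Q_n$ has exactly $2h$ marked vertices. There are $h$ of them on each side of an interval, the \emph{gap}, whose length tends to infinity with $n$.

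Apply Lemma \ref{lem:limit}. Let $R_n^\circ$ be the main run $R_n$ without its two ends. If $z_{n,i}\in\Omega$, then it lies before or after $R_n$. Passing to a subsequence, we may assume that this side and the colour $c(z_{n,i})$ do not depend on $n$. By \eqref{eq:omega} and Lemma \ref{lem:limit}(a), there are then functions $f_i:\Omega\to\F$, independent of $n$, such that
\[E(z_{n,i},v)=f_i(v)\qquad\text{for all }i\le s\text{ and }v\in R_n^\circ.\]
Hence there is a single set $M\subseteq\Omega$ such that, for every $n$, the marked vertices of $Q_n$ lying in $R_n^\circ$ are the elements of $M\cap R_n^\circ$.

The sets $M\cap R_n^\circ$ increase with $n$ and have at most $2h$ elements. So they are all included in some $R_{n_0}$. Let $n>n_0$. At most $2\ell+2<h$ vertices of $Q_n$ lie outside $R_n^\circ$, so $R_{n_0}$ contains a marked vertex of $Q_n$ on each side of the gap. By Lemma \ref{lem:limit}(b), $R_{n_0}$ is an interval of the path $Q_n$ in its original order. It therefore includes the gap of $Q_n$, which is absurd for large $n$. \hfill$\square$

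\medskip
For $n\ge2$, use (B) to choose $G_n\in\mathcal A$ with a tangle of order $n$ and with as few vertices as possible. Let $Q_n$ be an $\eps$-path of maximum length in $G_n$. For each $L$, the members of $\mathcal A$ containing no $\eps$-path with $L$ vertices form a proper hereditary subclass, which has bounded rank-width. Hence $|Q_n|\to\infty$.

Put $X_n^0:=Q_n$. Obtain $X_n^{i+1}$ from $X_n^i$ by adding, for each neighbourhood in $X_n^i$ of a vertex of $G_n\setminus X_n^i$, one such vertex. By Claim 1, the size of $X_n^i\setminus Q_n$ is bounded in terms of $i$ alone. Let $X_n$ be the subgraph of $G_n$ induced on $X_n^{2\ell+1}$. We may assume that $|X_n\setminus Q_n|$ is constant, and we apply Lemma \ref{lem:limit}. The \emph{letter} of $v\in\Omega$ is the pair formed by $c(v)$ and the set of neighbours of $v$ in $F$. There are at most $\lambda:=|\Sigma|2^{|F|}$ letters.

\medskip
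\noindent\textbf{Claim 2.} There are strings $J_n\subseteq X_n$, increasing with $n$ and of unbounded length, such that any two vertices of $J_n$ with the same letter have the same neighbours in $G_n\setminus J_n$.

\medskip
\noindent\textbf{Proof of Claim 2.} For $0\le i\le2\ell+1$, let $J_n^i$ be the run of $X_n^i\setminus F$ which includes $R_n$. These sets increase with $i$. Each is an $\eps$-path in $G_n$, so by the choice of $Q_n$,
\[|Q_n|-2\ell\le|J_n^i|\le|Q_n|.\]
Hence $J_n^i=J_n^{i+1}$ for some $i\le2\ell$. Let $J_n$ be this string. By Lemma \ref{lem:run}, $J_n\subseteq R_{n'}\subseteq J_{n'}$ for $n<n'$.

Let $z\in G_n\setminus J_n$. Since $J_n\subseteq X_n^i$, some $z'\in X_n^{i+1}\setminus J_n$ has the same neighbours in $J_n$ as $z$. If $z'\in F$, then its adjacency to $v\in J_n$ is recorded in the letter of $v$. Otherwise $z'$ lies before or after $J_n$ in $\Omega$. It is joined to no vertex of $J_n$, because $J_n$ is a run of $X_n^{i+1}\setminus F$. By \eqref{eq:omega}, its adjacency to $v\in J_n$ then depends only on $c(v)$. \hfill$\square$

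\medskip
The union of the $J_n$ is infinite in at least one direction. The two directions are exchanged by reversing the order and transposing $\eps$, so we may assume that it is infinite to the right. From some point on, every letter which occurs does so infinitely often. Call such letters \emph{recurrent}. Beyond that point, choose $3\gamma(\lambda)+1$ disjoint finite intervals, called \emph{segments}, in each of which every recurrent letter occurs at a position other than the first.

Choose $n$ so large that $J_n$ includes all the segments and a later vertex, and that the tangle of $G_n$ has order greater than $\lambda+1$. Write $G:=G_n$, $V:=V(G)$ and $Y:=J_n$, and let $v$ be the last vertex of $Y$. By Claim 2, $\rho_G(Y)\le\lambda$. By Claim 2 and \eqref{eq:omega}, every initial interval of $Y$ has cut-rank at most $\lambda+1$ in $G$. Adding the vertices of $Y$ one at a time, we see that $Y$ is small.

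\medskip
\noindent\textbf{Claim 3.} $Y$ and $v$ satisfy the hypothesis of Lemma \ref{lem:delete}.

\medskip
\noindent\textbf{Proof of Claim 3.} Let $Z_1,Z_2,Z_3$ have union $V\setminus\{v\}$. For $Z\subseteq V\setminus\{v\}$, write $\overline Z:=V\setminus(Z\cup\{v\})$. Call $Z$ \emph{heavy} if $\rk(Z\cap Y,\overline Z\cap Y)\ge\lambda$, and \emph{light} otherwise.

If $Z$ is heavy, put $Z':=Z\cup Y$. Applying (C) to the pairs $(Z,\overline Z)$ and $(Y,V\setminus Y)$ gives
\[\lambda+\rho_G(Z\cup Y)\le\rho_{G-v}(Z)+\rho_G(Y).\]
Hence $\rho_G(Z')\le\rho_{G-v}(Z)$.

By Lemma \ref{lem:split}, a light set splits at most $\gamma(\lambda)$ consecutive pairs of $Y\setminus\{v\}$. So there is a segment $I$ which is split by none of the light sets among $Z_1,Z_2,Z_3$. Let $T$ be the set of vertices of $Y$ after $I$. It contains $v$.

Let $Z$ be one of these light sets. If $I\subseteq Z$, put $Z':=Z\cup T$. Every vertex of $V\setminus Z'$ lies outside $Y$, or in $Y$ before $I$. Each vertex of $T$ has the same letter as some vertex of $I$ other than the first. By Claim 2 and \eqref{eq:omega}, these two vertices have the same neighbours in $V\setminus Z'$. The rows indexed by $T$ are therefore redundant, and
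\[\rho_G(Z')=\rk(Z\setminus T,\overline Z\setminus T)\le\rho_{G-v}(Z).\]
If $I\subseteq\overline Z$, put $Z':=Z\setminus T$. The same argument, applied to $\overline Z$, gives the same inequality.

In all cases $Z_i'\setminus Y=Z_i\setminus Y$. If some $Z_i$ is heavy, then $Y\subseteq Z_i'$, so the three new sets cover $V$. If all are light, nothing has changed outside $T$. Moreover some $Z_i$ includes $I$, and then $T\subseteq Z_i'$. Again the three new sets cover $V$. \hfill$\square$

\medskip
By Lemma \ref{lem:delete}, $G-v$ has a tangle of the same order as $G$. This contradicts the choice of $G_n$.
\end{proof}

Now let $\mathcal C$ be a wqo hereditary class of unbounded clique-width. By (A) it has unbounded rank-width. There is no infinite descending chain of hereditary subclasses of $\mathcal C$, so some hereditary subclass $\mathcal A$ is minimal among those of unbounded rank-width. By Proposition \ref{prop:minimal}, $\mathcal A$ does not have long coloured paths. By Proposition \ref{prop:paths}, $\mathcal A$ is not pattern-free. Thus there are arbitrarily long schemes admissible in $\mathcal A$.

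Suppose that both (i) and (ii) fail for $\mathcal C$. Since (i) fails, restricting to intervals of layers gives arbitrarily long matched schemes admissible in $\mathcal A$. Since (ii) fails, their matrices have at most $K$ distinct rows, for some fixed $K$. For such a matrix $e$ of size $r$, colour $j\in[r]$ by the $j$-th row. As $e$ is symmetric, $e(j,j')$ depends only on the colours of $j$ and $j'$. By \eqref{eq:matched}, the vertices $(1,1),\dots,(1,r)$ form an $\eps$-path for some matrix $\eps$ with at most $K$ colours. One such $\eps$ occurs for infinitely many $r$, so $\mathcal A$ has long coloured paths. This contradiction proves Theorem \ref{thm:two}. \hfill$\square$

\section{Conclusion}

Theorem \ref{thm:one} gives an answer to Problem \ref{pb:main} which depends only on the order type of the class. It says that a wqo class of unbounded clique-width is never bqo, and that this failure is already visible among its ideals. We have not proved a converse.

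\begin{problem}
Is every wqo hereditary class of graphs of bounded clique-width bqo?
\end{problem}

A positive answer, together with Theorem \ref{thm:one}, would show that for a wqo hereditary class $\mathcal C$ of graphs three properties coincide: $\mathcal C$ is bqo, $\mathscr J(\mathcal C)$ is wqo, and $\mathcal C$ has bounded clique-width.

We have treated graphs only, which is the setting of the Separator Lemma.

\begin{problem}
Does Theorem \ref{thm:one} hold for relational structures of every finite binary signature? For an arbitrary finite signature, does an ideal $\mathcal A$ with $\mathscr J(\mathcal A)$ wqo have an at most exponential profile?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ALR} P.~Allen, V.~Lozin, M.~Rao, Clique-width and the speed of hereditary properties, Electron. J. Combin. 16 (2009), R35.

\bibitem{Br} R.~Brignall, Hereditary pattern-free classes are not always 2-wqo, arXiv:2607.22921 (2026).

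\bibitem{BC} R.~Brignall, D.~Cocks, A framework for minimal hereditary classes of graphs of unbounded clique-width, SIAM J. Discrete Math. 37 (2023), 2558--2584.

\bibitem{DRT} J.~Daligault, M.~Rao, S.~Thomass\'e, Well-quasi-order of relabel functions, Order 27 (2010), 301--315.

\bibitem{DPSS} C.~Delhomm\'e, M.~Pouzet, G.~S\'agi, N.~Sauer, Representation of ideals of relational structures, arXiv:math/0607725 (2006).

\bibitem{DL} M.~Dumas, A.~Lopez, Well-quasi-ordered classes of bounded clique-width, LICS 2026; arXiv:2601.18571.

\bibitem{DMT} J.~Duron, N.~M\"ahlmann, S.~Toru\'nczyk, Hereditary 2-WQO graph classes have bounded clique-width, arXiv:2607.10939 (2026).

\bibitem{Fr} R.~Fra\"\i ss\'e, Theory of Relations, North-Holland, Amsterdam, 1986.

\bibitem{GGRW} J.~Geelen, B.~Gerards, N.~Robertson, G.~Whittle, Obstructions to branch-decomposition of matroids, J. Combin. Theory Ser. B 96 (2006), 560--570.

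\bibitem{LRZ} V.~Lozin, I.~Razgon, V.~Zamaraev, Well-quasi-ordering does not imply bounded clique-width, arXiv:1503.00571 (2015).

\bibitem{NW} C.~St.~J.~A.~Nash-Williams, On well-quasi-ordering infinite trees, Proc. Cambridge Philos. Soc. 61 (1965), 697--720.

\bibitem{OS} S.~Oum, P.~Seymour, Approximating clique-width and branch-width, J. Combin. Theory Ser. B 96 (2006), 514--528.

\bibitem{Pe} M.~Petkov\v sek, Letter graphs and well-quasi-order by induced subgraphs, Discrete Math. 244 (2002), 375--388.

\bibitem{Po} M.~Pouzet, Un bel ordre d'abritement et ses rapports avec les bornes d'une multirelation, C. R. Acad. Sci. Paris S\'er. A-B 274 (1972), A1677--A1680.

\bibitem{PZ} M.~Pouzet, I.~Zaguia, Hereditary classes of ordered sets of width at most two, arXiv:2112.02633 (2021).

\bibitem{RS} N.~Robertson, P.~D.~Seymour, Graph minors. X. Obstructions to tree-decomposition, J. Combin. Theory Ser. B 52 (1991), 153--190.

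\end{thebibliography}

\end{document}
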